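\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Path counting and tracial weights on topological graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Christensen's theorem that tracial weights on the C$^*$-algebra of a free second countable topological graph are gauge-invariant, and of his characterisation of gauge-invariance by the absence of summable loops. The argument counts paths and applies Fatou's lemma on the vertex space. For free graphs it needs no countability hypothesis, so it confirms Schafhauser's conjecture for arbitrary topological graphs.
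\end{abstract}

\maketitle

\section*{Introduction}

Katsura's topological graphs \cite{K1} give a single construction that covers both the C$^*$-algebras of directed graphs and crossed products by homeomorphisms. In both classes the traces can be read off from measures on the underlying space, provided periodic behaviour is suitably excluded. It is natural to ask for the same description in general.

Schafhauser \cite{S} showed that the gauge-invariant tracial states on $C^*(E)$ correspond to certain probability measures on the vertex space $E^0$, and that there are no other tracial states when $E$ has no loops. He expected that Katsura's notion of freeness, which holds whenever $C^*(E)$ is simple, would be enough \cite[Conjecture 6.5]{S}.

\bigskip
\noindent\emph{Conjecture: Freeness of $E$ forces every tracial state on $C^*(E)$ to be gauge-invariant.}
\bigskip

\noindent Christensen \cite{Ch} proved this for second countable graphs, and for tracial weights as well as states. He also found the exact obstruction, which he called a summable loop. For states on algebras of directed graphs, a criterion had been given by Crytser and Nagy \cite{CN}. The proof in \cite{Ch} passes to a groupoid model and reduces to extremal weights by the Krein--Milman theorem. It then applies an extension \cite{C} of Neshveyev's description \cite{N} of traces on groupoid algebras, and classifies the ergodic measures on the eventually cyclic paths.

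\bigskip

Our aim is to show that none of these steps is needed. Write $|VE^kv|$ for the number of paths of length $k$ from a vertex $v$ into an open set $V$. A tracial weight $\tau$ induces a measure $\mu$ on $E^0$, and we use three observations.
\begin{itemize}
\item[-] For every $k$, the integral of $v\mapsto|VE^kv|$ is at most $\mu(V)$.
\item[-] If $\tau$ is not gauge-invariant, then a set of vertices of positive measure lies on loops.
\item[-] If a loop $\alpha$ of length $n$ is based at $v$, then the sum of $n$ consecutive terms of the sequence $|VE^kv|$ increases to the quantity whose finiteness defines summability of $\alpha$.
\end{itemize}
By Fatou's lemma, the first and third observations make this quantity finite at almost every base point. The second provides such a base point.

This yields Theorems 6.3--6.5 of \cite{Ch}, with weaker hypotheses. Gauge-invariance for free graphs (Theorem \ref{thmfree}) and the criterion for states (Theorem \ref{thmstates}) hold for all topological graphs. The criterion for weights (Theorem \ref{thmweights}) only requires $E^0$ to be $\sigma$-compact. We neither use nor recover the classifications of extremal measures in \cite{Ch}.

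The first two observations are known in closely related forms. The first is the subinvariance condition of \cite{LN,S}, and its iterates appear in \cite[Section 2]{Ch}. The second goes back to Kawamura, Takemoto and Tomiyama \cite{KTT} for crossed products. See \cite[Proposition 6.7]{S} for a version for topological graphs, and Li--Zhang \cite{LZ} and Miller--Scarparo \cite{MS} for groupoids. These results do not decide which loops can carry mass. Our contribution is to decide this by the third observation.

After the preliminaries, Section \ref{secvertex} proves the first two observations. Section \ref{secboundary} gives a short proof of the correspondence between gauge-invariant tracial weights and measures. It is the only section where a groupoid appears, and it is used only for the bijections in Theorem \ref{thmfree} and its corollary. Loops are treated in Section \ref{secloops}, and the main results are in Section \ref{secgauge}.

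\section{Preliminaries}

A \emph{regular measure} is a Radon measure in the sense of \cite{F}. Such a measure satisfies the monotone convergence theorem for upward directed families of non-negative continuous functions, and the supremum of such a family is lower semi-continuous, hence Borel \cite[Proposition 7.12]{F}. Cardinalities take values in $\{0,1,2,\dots,\infty\}$.

\subsection{Topological graphs}

Throughout, $E=(E^0,E^1,r,s)$ is a topological graph. Thus $E^0$ and $E^1$ are locally compact Hausdorff spaces, $r:E^1\to E^0$ is continuous, and $s:E^1\to E^0$ is a local homeomorphism. No countability is assumed unless stated.

Paths are written $\beta=\beta_1\cdots\beta_n$ with $s(\beta_i)=r(\beta_{i+1})$, and we put $|\beta|=n$, $r(\beta)=r(\beta_1)$ and $s(\beta)=s(\beta_n)$. Vertices count as paths of length $0$. The paths of length $n$ form a locally compact Hausdorff space $E^n$, on which $r$ is continuous and $s$ is a local homeomorphism. Let $E^*=\bigsqcup_{n\ge0}E^n$, and let $E^\infty$ be the set of infinite paths. For $X\subseteq E^*$, $V\subseteq E^0$ and $v\in E^0$, we write $VX$ for the paths in $X$ with range in $V$, and $Xv$ for those with source $v$. A \emph{loop at $v$} is a path $\alpha$ with $|\alpha|\ge1$ and $r(\alpha)=s(\alpha)=v$.

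Let $E^0_{reg}$ be the largest open subset of $E^0$ over which $r:E^1\to E^0$ is proper and surjective, and let $E^0_{sng}$ be its complement.

\subsection{Graph C$^*$-algebras}

For $g\in C_c(E^n)$, the formula
$$
Sg(v)=\sum_{\beta\in E^nv}g(\beta)
$$
defines a function $Sg\in C_c(E^0)$. Call $\xi,\eta\in C_c(E^n)$ an \emph{elementary pair} if $s$ is injective on an open set containing both supports. By a partition of unity, the products $\xi\overline\eta$ of elementary pairs span $C_c(E^n)$.

The algebra $C^*(E)$ is generated by a universal pair, consisting of a $*$-homomorphism $t^0$ on $C_0(E^0)$ and a linear map $t^1$ on $C_c(E^1)$, subject to
\begin{equation}\label{eqtoeplitz}
t^1(\xi)^*t^1(\eta)=t^0(S(\overline\xi\eta)),\qquad t^0(f)t^1(\xi)=t^1((f\circ r)\xi),
\end{equation}
and to
\begin{equation}\label{eqck}
t^0(f)=\sum_i t^1(\xi_i)t^1(\eta_i)^*
\end{equation}
whenever $f\in C_c(E^0_{reg})$ and $f\circ r=\sum_i\xi_i\overline{\eta_i}$ is a finite sum over elementary pairs. The map $t^0$ is injective, and we write $f$ for $t^0(f)$.

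We use the following basic facts from \cite[Sections 1 and 2]{K1}. There are linear maps $t^n:C_c(E^n)\to C^*(E)$, which send the function $\beta\mapsto\xi_1(\beta_1)\cdots\xi_n(\beta_n)$ to $t^1(\xi_1)\cdots t^1(\xi_n)$ and have these properties.
\begin{enumerate}
\item[(G1)] $ft^n(\xi)=t^n((f\circ r)\xi)$, \ $t^n(\xi)f=t^n(\xi(f\circ s))$ \ and \ $t^n(\xi)^*t^n(\eta)=S(\overline\xi\eta)$.
\item[(G2)] If $m\le n$, then $t^m(\eta)^*t^n(\xi)=t^{n-m}(\zeta)$ for some $\zeta\in C_c(E^{n-m})$. The span $\mathcal A$ of all elements $t^n(\xi)t^m(\eta)^*$ with $n,m\ge0$ is dense in $C^*(E)$.
\item[(G3)] There is a $*$-homomorphism $\pi^n:C_0(E^n)\to C^*(E)$ with $\pi^n(\xi\overline\eta)=t^n(\xi)t^n(\eta)^*$ for all elementary pairs.
\end{enumerate}
By (G1) and (G2), the functions $f\in C_c(E^0)$ with $0\le f\le1$ form an approximate unit for $C^*(E)$. The gauge action is given by $\gamma_z(t^n(\xi))=z^nt^n(\xi)$ for $z\in\mathbb T$.

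\subsection{Tracial weights}

A \emph{tracial weight} is a densely defined, lower semi-continuous weight $\tau$ such that $\tau(a^*a)=\tau(aa^*)$ for all $a$. It is \emph{gauge-invariant} if $\tau\circ\gamma_z=\tau$ for all $z\in\mathbb T$.

Recall from \cite[Sections 5.2 and 5.6]{P} that the positive elements of finite weight span a dense ideal $\mathfrak m$. The weight extends linearly to $\mathfrak m$, and $\tau(ab)=\tau(ba)$ when $a\in\mathfrak m$. If $a\in\mathfrak m$ is also positive, then $|\tau(ba)|\le\|b\|\tau(a)$. Every dense ideal contains the Pedersen ideal, so on $C^*(E)$ the ideal $\mathfrak m$ contains $C_c(E^0)$. By (G1) it then contains every $t^n(\xi)$. In particular there is a unique regular measure $\mu_\tau$ on $E^0$ with
$$
\tau(f)=\int_{E^0}f\dd\mu_\tau\qquad\text{for } f\in C_c(E^0).
$$

\begin{lemma}\label{lemdetermine}
A tracial weight $\tau$ on $C^*(E)$ is gauge-invariant if and only if $\tau(t^n(\xi))=0$ for all $n\ge1$ and $\xi\in C_c(E^n)$. A gauge-invariant tracial weight $\tau$ is determined by $\mu_\tau$.
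\end{lemma}

\begin{proof}
Both claims follow if the numbers $\tau(t^n(\xi))$, $n\ge0$, determine $\tau$; for the first, compare $\tau$ with $\tau\circ\gamma_z$. These numbers determine $\tau$ on $\mathcal A$, by the trace property, (G2) and taking adjoints. Let $f\in C_c(E^0)$ with $0\le f\le1$. Since $f\mathcal Af\subseteq\mathcal A$, they also determine the bounded functional $a\mapsto\tau(faf)$. Finally, lower semi-continuity gives $\tau(a)=\sup_f\tau(a^{1/2}f^2a^{1/2})=\sup_f\tau(faf)$ for $a\ge0$.
\end{proof}

\section{The vertex measure of a tracial weight}\label{secvertex}

We now prove the first two observations of the introduction. The following notion is from \cite{S}, with the name used in \cite{Ch}.

\begin{defn}
A regular measure $\mu$ on $E^0$ is \emph{vertex-invariant} if
$$
\int_{E^0}\sum_{e\in E^1v}f(r(e))\dd\mu(v)\le\int_{E^0}f\dd\mu
$$
for all non-negative $f\in C_c(E^0)$, and the two sides agree for $f$ supported in $E^0_{reg}$.
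\end{defn}

\begin{lemma}\label{lemcount}
Let $\tau$ be a tracial weight on $C^*(E)$. Then $\mu_\tau$ is vertex-invariant. For every open $V\subseteq E^0$ and every $k\ge0$, the function $v\mapsto|VE^kv|$ is Borel and
\begin{equation}\label{eqcount}
\int_{E^0}|VE^kv|\dd\mu_\tau(v)\le\mu_\tau(V).
\end{equation}
\end{lemma}

\begin{proof}
For $g\in C_c(E^k)$ and non-negative $f\in C_c(E^0)$ we have
$$
\tau(\pi^k(g))=\int Sg\dd\mu_\tau\qquad\text{and}\qquad \pi^k((f\circ r)g)=f^{1/2}\pi^k(g)f^{1/2}.
$$
Indeed, by linearity we may take $g=\xi\overline\eta$ for an elementary pair, and then both identities follow from (G1), (G3) and the trace property. If $0\le g\le1$, then $\pi^k(g)$ is a positive contraction, so $\pi^k((f\circ r)g)\le f$. Applying $\tau$ gives
$$
\int S((f\circ r)g)\dd\mu_\tau\le\int f\dd\mu_\tau .
$$
Taking the supremum over all such $g$, and over $f$ with $0\le f\le1_V$, gives \eqref{eqcount} by monotone convergence. Taking $k=1$ and the supremum over $g$ alone gives the inequality of vertex-invariance. If $f$ is supported in $E^0_{reg}$, then $f=\pi^1(f\circ r)$ by \eqref{eqck}, and equality holds.
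\end{proof}

The next proof follows the idea of \cite{KTT}; compare \cite[Proposition 6.7]{S} and \cite[Theorem B]{MS}.

\begin{lemma}\label{lemlocal}
Let $\tau$ be a tracial weight on $C^*(E)$ which is not gauge-invariant. Then there is a compact set $K\subseteq E^0$ with $\mu_\tau(K)>0$ such that there is a loop at every vertex of $K$.
\end{lemma}

\begin{proof}
First, $\tau(t^n(\zeta))=0$ whenever $n\ge1$ and $\supp\zeta$ contains no loop. Indeed, by a partition of unity we may assume that $r(\supp\zeta)$ and $s(\supp\zeta)$ are disjoint. Choose $f\in C_c(E^0)$ equal to $1$ on the first set and $0$ on the second. Then $\tau(t^n(\zeta))=\tau(ft^n(\zeta))=\tau(t^n(\zeta)f)=0$.

By Lemma \ref{lemdetermine} there are $n\ge1$ and $\xi\in C_c(E^n)$ with $\tau(t^n(\xi))\ne0$. The set
$$
K=\{s(\beta)\mid\beta\in\supp\xi,\ r(\beta)=s(\beta)\}
$$
is compact. Let $h\in C_c(E^0)$ be non-negative and equal to $1$ near $K$. The support of $\xi(1-h\circ s)$ contains no loop, so
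$$
0<|\tau(t^n(\xi))|=|\tau(t^n(\xi)h)|\le\|t^n(\xi)\|\int h\dd\mu_\tau .
$$
By outer regularity, the infimum of the last integral over all such $h$ is $\mu_\tau(K)$.
\end{proof}

\section{Invariant measures on the boundary path space}\label{secboundary}

In this section $E$ is second countable. For a local homeomorphism $\varphi:X\to Y$ of second countable locally compact Hausdorff spaces and a regular measure $m$ on $Y$, let $\varphi^*m$ be the regular measure on $X$ with $\int g\dd\varphi^*m=\int\sum_{\varphi(x)=y}g(x)\dd m(y)$ for all Borel $g\ge0$.

We recall the boundary path space from \cite[Section 3]{S}. It is the set $\partial E$ of all infinite paths and all finite paths with source in $E^0_{sng}$. Write $x(n)$ for the initial segment of length $n$ of a path $x$, so that $x(0)=r(x)$. Since every vertex in $E^0_{reg}$ is the range of an edge, each finite path is an initial segment of an element of $\partial E$. For $X\subseteq E^*$, let $Z(X)$ be the set of $x\in\partial E$ with an initial segment in $X$. The sets $Z(U)\setminus Z(K)$, with $U$ open and $K$ compact, are a basis for a second countable locally compact Hausdorff topology in which each $Z(K)$ is compact. Deleting the first edge defines a local homeomorphism $\sigma:\partial E\setminus E^0\to\partial E$.

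A regular measure $\nu$ on $\partial E$ is \emph{invariant} if $\nu(\sigma(A))=\nu(A)$ for every Borel set $A\subseteq\partial E\setminus E^0$ on which $\sigma$ is injective. Equivalently, $\sigma^*\nu=\nu$ on $\partial E\setminus E^0$.

The algebra $C^*(E)$ is the C$^*$-algebra of the \'etale groupoid of $\sigma$ \cite{Y,KL}. We need only two standard consequences.
\begin{itemize}
\item[-] $C^*(E)$ contains $C_0(\partial E)$, with $f\in C_0(E^0)$ corresponding to $f\circ r$, and the canonical conditional expectation $P:C^*(E)\to C_0(\partial E)$ satisfies $P\circ\gamma_z=P$.
\item[-] If $\nu$ is invariant, then $\omega_\nu(a)=\int_{\partial E}P(a)\dd\nu$ defines a tracial weight. This is the canonical trace of an invariant measure on an \'etale groupoid; see \cite[Theorem 6.3]{C}.
\end{itemize}

The next result is due to Schafhauser for states and to Christensen for weights. Both use the measure $\lambda$ below, and construct $\nu$ by means of projective limits. We instead write down the integral directly.

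\begin{prop}\label{propbij}
Let $E$ be second countable. Then $\nu\mapsto\omega_\nu$ is a bijection from the invariant measures on $\partial E$ to the gauge-invariant tracial weights on $C^*(E)$, and $\tau\mapsto\mu_\tau$ is a bijection from these weights to the vertex-invariant measures on $E^0$. The composition is $\nu\mapsto r_*\nu$.
\end{prop}

\begin{proof}
The first map is injective because $\omega_\nu$ restricts to $\nu$ on $C_0(\partial E)$. The second is well defined and injective by Lemmas \ref{lemcount} and \ref{lemdetermine}. The composition is clearly $r_*$. It therefore suffices to find, for a vertex-invariant $\mu$, an invariant $\nu$ with $r_*\nu=\mu$. All functions below are real-valued.

By vertex-invariance, $\mu=\lambda+r_*s^*\mu$ for a regular measure $\lambda$ concentrated on $E^0_{sng}$. Let $\mu_n$ and $\lambda_n$ be the pull-backs of $\mu$ and $\lambda$ along $s:E^n\to E^0$. Pulling back the decomposition of $\mu$ gives
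\begin{equation}\label{eqstep}
\int_{E^n}G\dd\mu_n=\int_{E^n}G\dd\lambda_n+\int_{E^{n+1}}G(\beta(n))\dd\mu_{n+1}(\beta)
\end{equation}
for all Borel $G\ge0$, and hence for all $\mu_n$-integrable Borel $G$.

For $g\in C_c(E^n)$, define $\hat g\in C_c(\partial E)$ by $\hat g(x)=g(x(n))$ if $|x|\ge n$, and $\hat g(x)=0$ otherwise. Let $F=\hat g_0+\dots+\hat g_N$ with $g_n\in C_c(E^n)$, and put $G_n(\beta)=\sum_{j\le n}g_j(\beta(j))$ for $\beta\in E^n$. Induction on $N$ using \eqref{eqstep} gives
\begin{equation}\label{eqtelescope}
\sum_{n=0}^N\int g_n\dd\mu_n=\sum_{n=0}^{N-1}\int G_n\dd\lambda_n+\int G_N\dd\mu_N .
\end{equation}
The measure $\lambda_n$ is concentrated on $E^n\cap\partial E$, where $G_n=F$. Also $G_N(\beta)=F(x)$ for any $x\in\partial E$ with $x(N)=\beta$. So \eqref{eqtelescope} is non-negative when $F\ge0$, and therefore zero when $F=0$. Its left side thus defines a positive linear functional on the space of all such $F$.

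Every element of $C_c(\partial E)$ is dominated by some $\hat f$ with $f\in C_c(E^0)$. By the M.~Riesz extension theorem, the functional extends to a positive functional on $C_c(\partial E)$. We obtain a regular measure $\nu$ with
$$
\int_{\partial E}\hat g\dd\nu=\int_{E^0}Sg\dd\mu\qquad\text{for all }n\ge0\text{ and }g\in C_c(E^n).
$$
The case $n=0$ says that $r_*\nu=\mu$.

To check invariance, let $n\ge1$ and $g\in C_c(E^n)$. Define $h\in C_c(E^{n-1})$ by $h(\beta)=\sum_{e\in E^1r(\beta)}g(e\beta)$. Then $\sum_{\sigma(y)=x}\hat g(y)=\hat h(x)$ and $Sh=Sg$, so $\int\hat g\dd\sigma^*\nu=\int\hat g\dd\nu$. These functions $\hat g$ span a subalgebra $D$ of $C_c(\partial E\setminus E^0)$ which separates points and vanishes nowhere. By the Stone--Weierstrass theorem, $D$ is dense in $C_0(\partial E\setminus E^0)$. For $F\in D$, the finite measures $F^2\dd\sigma^*\nu$ and $F^2\dd\nu$ agree on $D$, so they are equal. Countably many of the sets $\{F\ne0\}$ cover $\partial E\setminus E^0$, and hence $\sigma^*\nu=\nu$ there.
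\end{proof}

\section{Loops in topological graphs}\label{secloops}

We return to an arbitrary graph $E$. For a loop $\alpha$ at $v$, let $E^*_\alpha$ consist of the paths in $E^*v$ that cannot be written as $\beta\alpha$. Every path in $E^*v$ has a unique factorisation
\begin{equation}\label{eqfactor}
\beta\alpha^i\qquad\text{with }\beta\in E^*_\alpha\text{ and }i\ge0,
\end{equation}
and it has the same range as $\beta$.

\begin{defn}[\cite{Ch}]
A loop $\alpha$ is \emph{summable} if it is not a power of a shorter loop and $E^0$ is covered by open sets $V$ with $|VE^*_\alpha|<\infty$.
\end{defn}

The whole argument turns on the following identity.

\begin{lemma}\label{lemwindow}
Let $\alpha$ be a loop of length $n$ at $v$, and let $V\subseteq E^0$. For every $k\ge0$,
$$
\sum_{j=k}^{k+n-1}|VE^jv|=\bigl|\{\beta\in VE^*_\alpha\mid|\beta|<k+n\}\bigr| .
$$
In particular, the left side increases to $|VE^*_\alpha|$ as $k\to\infty$.
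\end{lemma}

\begin{proof}
By \eqref{eqfactor}, the left side counts the pairs $(\beta,i)$ with $\beta\in VE^*_\alpha$, $i\ge0$ and $k\le|\beta|+in<k+n$. For a given $\beta$ there is exactly one such $i$ if $|\beta|<k+n$, and none otherwise.
\end{proof}

\begin{prop}\label{propae}
Let $\tau$ be a tracial weight on $C^*(E)$, and let $V\subseteq E^0$ be open with $\mu_\tau(V)<\infty$. Then for $\mu_\tau$-almost every $v$, all loops $\alpha$ at $v$ satisfy $|VE^*_\alpha|<\infty$.
\end{prop}

\begin{proof}
For each $n\ge1$, Fatou's lemma and \eqref{eqcount} give
$$
\int_{E^0}\liminf_{k\to\infty}\sum_{j=k}^{k+n-1}|VE^jv|\dd\mu_\tau(v)\le n\mu_\tau(V)<\infty .
$$
Outside one null set, the integrand is therefore finite for all $n$. By Lemma \ref{lemwindow} it equals $|VE^*_\alpha|$ whenever $\alpha$ is a loop of length $n$ at $v$.
\end{proof}

\begin{defn}[\cite{K3}]
Put $\mathrm{Orb}^+(v)=r(E^*v)$. The graph $E$ is \emph{free} if no vertex $v$ has all of the following properties.
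\begin{enumerate}
\item[(F1)] There is a loop $\alpha$ at $v$ for which the vertices $r(\alpha_1),\dots,r(\alpha_{|\alpha|})$ are distinct.
\item[(F2)] For each $k\le|\alpha|$, the only edge with source in $\mathrm{Orb}^+(v)$ and range $r(\alpha_k)$ is $\alpha_k$.
\item[(F3)] The point $v$ is isolated in $\mathrm{Orb}^+(v)$.
\end{enumerate}
\end{defn}

The next lemma corresponds to one direction of \cite[Lemma 4.4]{Ch}. Here it follows from Lemma \ref{lemwindow}.

\begin{lemma}\label{lemnotfree}
Let $\alpha$ be a loop at $v$ of minimal length, and suppose that $|VE^*_\alpha|<\infty$ for an open neighbourhood $V$ of $v$. Then $E$ is not free.
\end{lemma}

\begin{proof}
If $r(\alpha_i)=r(\alpha_j)$ with $i<j$, deleting $\alpha_i\cdots\alpha_{j-1}$ leaves a shorter loop at $v$. So (F1) holds. By \eqref{eqfactor}, the set $V\cap\mathrm{Orb}^+(v)=r(VE^*_\alpha)$ is finite, so (F3) holds.

For (F2), suppose that an edge $e\ne\alpha_k$ has $r(e)=r(\alpha_k)$ and $s(e)=r(\beta)$ with $\beta\in E^*v$. Then $\delta=\alpha_1\cdots\alpha_{k-1}e\beta$ is a loop at $v$. The loops $\alpha\delta$ and $\delta\alpha$ have the same length $m$ and differ in their $k$th edge. Concatenating them in all possible orders shows that $|VE^{jm}v|\ge2^j$ for all $j$. But $|VE^{jm}v|\le|VE^*_\alpha|$ by Lemma \ref{lemwindow}, a contradiction.
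\end{proof}

\section{Gauge-invariant tracial weights}\label{secgauge}

It remains to apply Proposition \ref{propae} with suitable sets $V$, and to prove a converse.

\begin{prop}\label{propnecessary}
Suppose that $C^*(E)$ has a tracial weight $\tau$ which is not gauge-invariant.
\begin{enumerate}
\item The graph $E$ is not free.
\item If $\tau$ is a state, then $E$ has a summable loop $\alpha$ with $|E^*_\alpha|<\infty$.
\item If $E^0$ is $\sigma$-compact, then $E$ has a summable loop.
\end{enumerate}
\end{prop}

\begin{proof}
Take $K$ as in Lemma \ref{lemlocal}. Let $\mathcal V$ be a countable family of open sets of finite $\mu_\tau$-measure. Since $\mu_\tau(K)>0$, Proposition \ref{propae} gives a vertex $v\in K$ such that $|VE^*_\alpha|<\infty$ for all $V\in\mathcal V$ and all loops $\alpha$ at $v$. There is a loop at $v$, and we let $\alpha$ be one of minimal length. It is not a power of a shorter loop.

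For (1), let $\mathcal V$ consist of one relatively compact open set containing $K$, and apply Lemma \ref{lemnotfree}. For (2), take $\mathcal V=\{E^0\}$, noting that $\mu_\tau(E^0)\le1$. For (3), let $\mathcal V$ be a countable cover of $E^0$ by relatively compact open sets.
\end{proof}

For the converse we use the same weight as in \cite[Proposition 6.2]{Ch}, but obtain it from the operator trace in a concrete representation.

\begin{prop}\label{propsufficient}
If $E$ has a summable loop $\alpha$, then some tracial weight on $C^*(E)$ is not gauge-invariant. If $|E^*_\alpha|<\infty$, it can be taken to be a state.
\end{prop}

\begin{proof}
Let $\alpha^\infty=\alpha\alpha\cdots$ and
$$
O=\{\beta\alpha^\infty\mid\beta\in E^*r(\alpha)\}=\{\beta\alpha^\infty\mid\beta\in E^*_\alpha\}\subseteq E^\infty .
$$
This set is closed under adding and deleting a first edge. Define operators on $\ell^2(O)$ by
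$$
T^0(f)\delta_x=f(r(x))\delta_x,\qquad T^1(\xi)\delta_x=\sum_{e\in E^1r(x)}\xi(e)\delta_{ex},
$$
for $f\in C_0(E^0)$ and $\xi\in C_c(E^1)$. The vectors $T^1(\xi)\delta_x$ are mutually orthogonal, with squared norms $S(|\xi|^2)(r(x))$. Hence $T^1(\xi)$ is bounded, and its adjoint sends $\delta_{ex}$ to $\overline{\xi(e)}\delta_x$. The relations \eqref{eqtoeplitz} follow at once. For an elementary pair we get $T^1(\xi)T^1(\eta)^*\delta_x=\xi(x_1)\overline{\eta(x_1)}\delta_x$, which gives \eqref{eqck}. So $(T^0,T^1)$ defines a representation $\rho$ of $C^*(E)$.

The weight $\tau=\Tr\circ\rho$ is lower semi-continuous and satisfies $\tau(a^*a)=\tau(aa^*)$. By summability, $T^0(f)$ has finite rank for $f\in C_c(E^0)$. These functions contain an approximate unit, so $\tau$ is densely defined.

Put $n=|\alpha|$, and choose non-negative $\xi_i\in C_c(E^1)$ with $\xi_i(\alpha_i)=1$ for $1\le i\le n$. The matrix of $T^1(\xi_1)\cdots T^1(\xi_n)$ has non-negative entries, and its diagonal entry at $\alpha^\infty$ is $1$. Hence $\tau(t^1(\xi_1)\cdots t^1(\xi_n))\ge1$, and $\tau$ is not gauge-invariant by Lemma \ref{lemdetermine}. If $E^*_\alpha$ is finite, then so is $O$, and $\tau/|O|$ is a state.
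\end{proof}

Propositions \ref{propnecessary} and \ref{propsufficient} give the two criteria.

\begin{thm}\label{thmstates}
For any topological graph $E$, the algebra $C^*(E)$ has a tracial state which is not gauge-invariant precisely when $E$ has a summable loop $\alpha$ with $|E^*_\alpha|<\infty$.
\end{thm}

\begin{thm}\label{thmweights}
Suppose that $E^0$ is $\sigma$-compact, as it is when $E$ is second countable. Then $C^*(E)$ has a tracial weight which is not gauge-invariant precisely when $E$ has a summable loop.
\end{thm}

Our last theorem contains Schafhauser's conjecture in the generality in which it was posed.

\begin{thm}\label{thmfree}
Let $E$ be any free topological graph. Then all tracial weights on $C^*(E)$ are gauge-invariant. If $E$ is also second countable, the following sets are in bijection:
\begin{enumerate}
\item the invariant measures on $\partial E$,
\item the vertex-invariant measures on $E^0$,
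\item the tracial weights on $C^*(E)$.
\end{enumerate}
A measure $\nu$ in \textup{(1)} corresponds to $r_*\nu$ in \textup{(2)} and to $\omega_\nu=\int_{\partial E}P(\,\cdot\,)\dd\nu$ in \textup{(3)}.
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{propnecessary}(1). The second then follows from Proposition \ref{propbij}.
\end{proof}

Simplicity of $C^*(E)$ implies that $E$ is free \cite[Theorem 8.12]{K3}, and separability implies that $E$ is second countable \cite[Proposition 6.3]{K1}. This gives the following.

\begin{cor}
If $C^*(E)$ is simple, then all its tracial weights are gauge-invariant. If it is also separable, they are described by the bijections of Theorem \ref{thmfree}.
\end{cor}

\end{document}
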